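\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Ratio Log-Concavity and Root Sequences: A Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Chen, Guo and Wang proved that if $\{a_n\}_{n\geq k}$ is ratio log-concave and the first three terms of $\{\sqrt[n]{a_n}\}_{n\geq k}$ are strictly log-concave, then the whole sequence $\{\sqrt[n]{a_n}\}_{n\geq k}$ is strictly log-concave. We deduce this theorem from one identity, which is verified by collecting exponents. We also give a shorter proof of its principal application, Sun's conjecture on the Domb numbers $D_n$. The only values needed are $D_0,\ldots,D_4$.

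\section{Introduction}

This paper is concerned with the passage from a sequence $\{a_n\}$ of positive numbers to its root sequence $\{\sqrt[n]{a_n}\}$. A positive sequence $\{a_n\}_{n\geq k}$ is {\it log-concave} if $a_na_{n+2}\leq a_{n+1}^2$ for all $n\geq k$, and {\it strictly log-concave} if all these inequalities are strict. It is {\it ratio log-concave} if $\{a_{n+1}/a_n\}_{n\geq k}$ is log-concave, that is, if
\begin{equation}\label{rlc}
a_{n+1}^3a_{n+3}\leq a_na_{n+2}^3\qquad (n\geq k).
\end{equation}
Reversing the inequalities gives the corresponding notions of log-convexity.

Sun \cite{sun} conjectured that many combinatorial sequences have strictly log-concave root sequences. Several cases were settled by Hou, Sun and Wen \cite{hsw} and by Luca and St\u{a}nic\u{a} \cite{ls}. Chen, Guo and Wang \cite[Theorem 3.1]{cgw} found a general explanation: ratio log-concavity suffices, once a single initial inequality has been checked. Their proof uses two lemmas and two summations of inequalities, which bound $n\log(a_{n+1}/a_n)$ and $n\log(a_n/a_{n-1})$ from below. The theorem and its log-convex form have since been applied to other sequences, see \cite{bsun,zz}, but we know of no second proof. The later criteria of Xia and Zhang \cite{xz} and of Hou and Li \cite{hl} have different hypotheses, involving explicit bounds on $a_{n+1}/a_n$.

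In Section 2 we prove the theorem of Chen, Guo and Wang, in its full generality, by showing that each inequality in the conclusion implies the next one. No estimate or summation is required.

The identity behind this step has classical antecedents. When $a_0=1$, the number $\log\sqrt[n]{a_n}$ is the arithmetic mean of $\log(a_1/a_0),\ldots,\log(a_n/a_{n-1})$, and a theorem of Ozeki states that the arithmetic means of a convex sequence are convex. For this theorem and its higher-order versions, see Vasi\'c, Ke\v{c}ki\'c, Lackovi\'c and Mitrovi\'c \cite{vklm} and Mitrinovi\'c, Lackovi\'c and Stankovi\'c \cite{mls}. As we recall it, the proof in \cite{mls} rests on the recurrence \eqref{leib} below, written for arithmetic means; we have not checked the original. A continuous counterpart, a formula for the derivatives of $g(x)/x$, was used by Zhu \cite{zhu}. We therefore claim no novelty for the identity itself. Our observation is that it involves only four consecutive terms, so it can be started at any index $k$, and it then gives the entire theorem.

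The remaining sections are independent of each other and treat two other results of \cite{cgw}. Section 3 records a brief proof of the criterion for infinite log-monotonicity. Section 4 gives a proof of Sun's conjecture for the Domb numbers that can be checked by hand.

\section{Ratio Log-Concavity}

In this section, we prove the main theorem.

\begin{theo}[Chen, Guo and Wang]\label{main}
Let $k$ be a positive integer, and let $\{a_n\}_{n\geq k}$ be a ratio log-concave sequence of positive numbers such that
\begin{equation}\label{init}
\frac{\sqrt[k+1]{a_{k+1}}}{\sqrt[k]{a_k}}>\frac{\sqrt[k+2]{a_{k+2}}}{\sqrt[k+1]{a_{k+1}}}.
\end{equation}
Then $\{\sqrt[n]{a_n}\}_{n\geq k}$ is strictly log-concave.
\end{theo}

\proof Put $b_n=\sqrt[n]{a_n}$ and $q_n=b_nb_{n+2}/b_{n+1}^2$. We must show that $q_n<1$ for all $n\geq k$, and \eqref{init} says that $q_k<1$. Collecting exponents and using \eqref{rlc}, we get
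\begin{equation}\label{key}
\frac{q_{n+1}^{\,n+3}}{q_n^{\,n}}
=\frac{b_{n+1}^{3(n+1)}\,b_{n+3}^{n+3}}{b_n^{n}\,b_{n+2}^{3(n+2)}}
=\frac{a_{n+1}^3\,a_{n+3}}{a_n\,a_{n+2}^3}\leq 1 .
\end{equation}
Hence $q_n<1$ implies $q_{n+1}<1$, and the theorem follows by induction.\qed

\medskip
Applying Theorem \ref{main} to $\{1/a_n\}_{n\geq k}$ gives the log-convex form \cite[Theorem 3.6]{cgw}: if $\{a_n\}_{n\geq k}$ is ratio log-convex and \eqref{init} is reversed, then $\{\sqrt[n]{a_n}\}_{n\geq k}$ is strictly log-convex.

To see where \eqref{key} comes from, write $\Delta y_n=y_{n+1}-y_n$. The product rule for differences gives, for $r\geq 0$,
\begin{equation}\label{leib}
\Delta^{r+1}(ny_n)=n\Delta^{r+1}y_n+(r+1)\Delta^ry_{n+1}
=(n+r+1)\Delta^ry_{n+1}-n\Delta^ry_n .
\end{equation}
For $y_n=\log b_n$ and $r=2$, this is the logarithm of the identity in \eqref{key}. The same induction thus works in every order: if $\Delta^{r+1}\log a_n\leq 0$ for all $n\geq k$, and $\Delta^r\log b_n<0$ for $n=k$, then $\Delta^r\log b_n<0$ for all $n\geq k$.

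\section{Infinitely Log-monotonic Sequences}

In this section, we include for completeness a short proof of \cite[Theorem 2.1]{cgw}. The two formulas it uses are standard, and both appear in the same context in the work of Gu, Liu and Xie \cite{glx}.

Let $\mathcal{R}$ be the operator sending $\{a_n\}$ to $\{a_{n+1}/a_n\}$. A positive sequence is {\it infinitely log-monotonic} if $\mathcal{R}^j\{a_n\}$ is log-convex for every even $j\geq 0$ and log-concave for every odd $j\geq 1$. A smooth function $F$ is {\it completely monotonic} if $(-1)^jF^{(j)}\geq 0$ for all $j\geq 0$.

\begin{theo}[Chen, Guo and Wang]\label{ilm}
Let $f$ be a positive function on $[1,\infty)$ such that $(\log f)''$ is completely monotonic. Then $\{f(n)\}_{n\geq 1}$ is infinitely log-monotonic.
\end{theo}

\proof Let $g=\log f$. The logarithm of the $n$-th term of $\mathcal{R}^j\{f(n)\}$ is $\Delta^jg(n)$, so the assertion is that $(-1)^m\Delta^mg(n)\geq 0$ for $m\geq 2$ and $n\geq 1$. Applying the fundamental theorem of calculus $m$ times, we have
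\[
(-1)^m\Delta^mg(n)=\int_{[0,1]^m}(-1)^mg^{(m)}(n+s_1+\cdots+s_m)\,ds_1\cdots ds_m,
\]
and the integrand is nonnegative by hypothesis.\qed

\section{The Domb Numbers}

In this section, we apply Theorem \ref{main} to the Domb numbers. They are determined by $D_0=1$, $D_1=4$ and
\begin{equation}\label{rec}
n^3D_n=2(2n-1)(5n^2-5n+2)D_{n-1}-64(n-1)^3D_{n-2}\qquad(n\geq 2),
\end{equation}
so that $D_2=28$, $D_3=256$ and $D_4=2716$. The second assertion of the following theorem was conjectured by Sun \cite{sun}.

\begin{theo}[Chen, Guo and Wang]\label{domb}
The sequence $\{D_n\}_{n\geq 0}$ is ratio log-concave, and $\{\sqrt[n]{D_n}\}_{n\geq 1}$ is strictly log-concave.
\end{theo}

Put $r_n=D_n/D_{n-1}$ and $h_n=2(2n-1)^3/n^3$. The proof in \cite[Theorem 4.9]{cgw} inserts the upper bound $r_n<h_n$ into a criterion involving a quartic polynomial for $n\geq 24$, and treats $2\leq n\leq 23$ by computation. We keep their bound $h_n$ and add a lower bound so close to it that $\{r_n\}$ inherits the log-concavity of $\{h_n\}$. Trapping consecutive ratios by induction is a familiar device, see Do\v{s}li\'c and Veljan \cite{dv}.

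\begin{lemm}\label{bounds}
For $n\geq 3$, we have
\begin{equation}\label{sand}
\left(1-\frac{6}{(2n-1)^3}\right)h_n\leq r_n\leq h_n.
\end{equation}
\end{lemm}

\proof Set $t_n=n^3r_n/2$ and $p=2n-1$. Then \eqref{sand} reads $p^3-6\leq t_n\leq p^3$. This holds for $n=3,4$, since $t_3=864/7$ lies in $[119,125]$ and $t_4=679/2$ lies in $[337,343]$.

Suppose that it holds for some $n\geq 4$, so that $p\geq 7$. By \eqref{rec},
\[
t_{n+1}=(2n+1)(5n^2+5n+2)-\frac{16n^6}{t_n}.
\]
With $A=(p+2)^3+3(p+2)=p^3+6p^2+15p+14$, this becomes
\begin{equation}\label{step}
4\left((p+2)^3-t_{n+1}\right)=\frac{(p+1)^6}{t_n}-A.
\end{equation}
Expanding, we find that
\begin{align*}
(p+1)^6-p^3A&=6p^3+15p^2+6p+1>0,\\
(p^3-6)(A+24)-(p+1)^6&=12p^3-51p^2-96p-229>0,
\end{align*}
where the last inequality holds because $51<8p$, $96<2p^2$ and $229<p^3$. Since $p^3-6\leq t_n\leq p^3$, the right side of \eqref{step} lies between $0$ and $24$. Thus $(p+2)^3-6\leq t_{n+1}\leq(p+2)^3$, which is the assertion for $n+1$. In particular, all the $r_n$ and $D_n$ are positive.\qed

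\medskip
\noindent{\it Proof of Theorem \ref{domb}.} We show that $r_{n-1}r_{n+1}<r_n^2$ for $n\geq 2$. For $n=2,3$, this is seen from
\[
(r_1,r_2,r_3,r_4)=\left(4,\ 7,\ \frac{64}{7},\ \frac{679}{64}\right).
\]
For $n\geq 4$, we have
\[
\frac{h_{n-1}h_{n+1}}{h_n^2}=\left(\frac{(2n-3)(2n+1)n^2}{(2n-1)^2(n^2-1)}\right)^3=(1-\delta)^3,
\qquad \delta=\frac{4n-1}{(2n-1)^2(n^2-1)}.
\]
Here $6/(2n-1)^3<\delta<1$, the first inequality being equivalent to $2n^2-6n+7>0$. By Lemma \ref{bounds},
\[
r_{n-1}r_{n+1}\leq(1-\delta)^3h_n^2<\left(1-\frac{6}{(2n-1)^3}\right)^2h_n^2\leq r_n^2.
\]
Hence $\{D_n\}_{n\geq 0}$ is ratio log-concave. For $k=1$, condition \eqref{init} reduces to $7>\sqrt[3]{256}$, which is true. Theorem \ref{main} now gives the second assertion.\qed

\end{document}
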